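\documentclass[letterpaper,oneside,10pt]{article}
\usepackage[letterpaper,left=1in,right=1in,top=1.2in,bottom=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\HH}{\mathrm{HH}}
\newcommand{\ShHH}{\mathbf{HH}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Lscr}{\mathcal{L}}
\newcommand{\Escr}{\mathcal{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{Torsion line bundles and Hochschild--Kostant--Rosenberg\\ in characteristic $p$}
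\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Antieau, Bhatt, and Mathew that the HKR
spectral sequence of a smooth projective $2p$-fold in characteristic $p$ can
have a nonzero differential. Any $p$-torsion line bundle with $c_1^p\neq 0$ in
Hodge cohomology forces such a differential. We exhibit one, and verify the
nonvanishing by contracting \v{C}ech cochains with a vector field.

\paragraph{Mathematics Subject Classification 2020.} 13D03, 14F40, 14G17, 16E40.
\end{abstract}

\section{Introduction}

Let $R$ be a commutative algebra over a field $k$, with Hochschild complex
$\HH(R/k)=R\otimes^L_{R\otimes_kR}R$. For smooth $R$, the
Hochschild--Kostant--Rosenberg (HKR) theorem \cite[Theorem~3.4.4]{loday} is a
natural isomorphism of graded algebras
\begin{equation}\label{eq:hkr}
H^{-*}(\HH(R/k))\cong\Omega^*_{R/k}.
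\end{equation}
Applied to the affine opens of a smooth $k$-scheme $X$, it yields the HKR
spectral sequence
\[
E_2^{s,t}=H^s(X,\Omega_X^{-t})\Rightarrow H^{s+t}(\HH(X/k)).
\]
When $X$ is proper, a dimension count shows that degeneration is equivalent to
the existence of a Hodge decomposition
$H^{-m}(\HH(X/k))\cong\bigoplus_{i-j=m}H^j(X,\Omega^i_X)$ for all $m$.

Such a decomposition exists in characteristic zero \cite{weibel}. For smooth
proper $X$ in characteristic $p$, it exists when $\dim X<p$ by Yekutieli
\cite{yekutieli} and when $\dim X=p$ by Antieau--Vezzosi \cite{av}. Antieau,
Bhatt, and Mathew discovered that it can fail in higher dimensions. This note
gives a short proof of their result, which they state for perfect fields.

\begin{theorem}[{Antieau--Bhatt--Mathew \cite[Theorem~1.1]{abm}}]\label{thm:main}
Over any field $k$ of characteristic $p>0$, there is a smooth projective scheme
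$X$ of dimension $2p$ whose HKR spectral sequence has a nonzero differential
\[
d_p\colon H^0(X,\Omega^1_X)\to H^p(X,\Omega^p_X).
\]
In particular, $\HH(X/k)$ admits no Hodge decomposition.
\end{theorem}

The proof in \cite{abm} extends Hochschild homology to stacks by syntomic
descent and finds a differential for $B\mu_p$, using Totaro's calculation of its
Hodge cohomology. It then transfers the differential to a variety by an
approximation theorem, which rests on a weak Lefschetz theorem for exterior
powers of the cotangent complex of singular complete intersections. Mundinger
\cite{mundinger} has since used the filtered circle to find a formula for $d_p$
in the presence of a lift to $W_2(k)$. This recovers the differential for
$B\mu_p$; one still passes to a variety by approximation.

The proof below works directly on a variety and uses only ordinary differential
forms. It consists of two independent statements.

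\begin{theorem}\label{thm:criterion}
Let $X$ be a smooth $k$-scheme and let $\Lscr$ be a line bundle with
$\Lscr^{\otimes p}\cong\Oscr_X$. Then $E_p=E_2$ in the HKR spectral sequence,
and $c_1(\Lscr)^p$ lies in the image of
$d_p\colon H^0(X,\Omega^1_X)\to H^p(X,\Omega^p_X)$.
\end{theorem}

\begin{theorem}\label{thm:example}
There is a smooth projective $k$-scheme $X$ of dimension $2p$ with a line bundle
$\Lscr$ such that $\Lscr^{\otimes p}\cong\Oscr_X$ and $c_1(\Lscr)^p\neq0$ in
$H^p(X,\Omega^p_X)$.
\end{theorem}

The first comes from the identity
$(\ch(\Lscr)-1)^p=\ch(\Lscr^{\otimes p})-1=0$ in Hochschild homology. For the
second, if $k$ is infinite, one can take
\[
X=\{(x,y)\in\PP^{2p}\times\PP^{2p}: f(x)=g(y)\},\qquad \Lscr=\Oscr(1,-1)|_X,
\]
where $f,g\colon\PP^{2p}\to\PP^{2p}$ are given by general forms of degree $p$.
We test $c_1(\Lscr)^p$ on the cone $f_i(x)=tg_i(y)$, where $t$ is an invertible
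variable. This cone is smooth away from $x=y=0$, and in characteristic $p$ it
carries the vector field $\sum y_j\partial/\partial y_j$. If $c_1(\Lscr)^p$
vanished, then $p$ successive contractions would put $1$ in the ideal generated
by the $y_j$. The external inputs are \eqref{eq:hkr}, Bertini's theorem, and the
vanishing of local cohomology below the depth.

Several ideas are borrowed. The strategy of killing $c_1^p$ by a nilpotence
relation in Hochschild homology is that of \cite[\S4.1]{abm}, where the relation
comes from the Frobenius of $B\mu_p$. Its derivation from a torsion line bundle
imitates the familiar calculation of the topological $K$-theory of lens spaces.
Like the examples of \cite{abm}, our $X$ is a Godeaux--Serre variety
\cite{serre}, although we never form a quotient. The equality $E_p=E_2$ is
\cite[Theorem~A(i)]{mundinger}; we prove it by the usual weight argument with
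Adams operations. Finally, the contraction argument is a cochain form of the
Gysin sequence, in the spirit of Bott \cite{bott} and Carrell--Lieberman
\cite{cl}. The contribution here is the reduction to
Theorem~\ref{thm:example} and its direct proof, which together replace the
cohomology of stacks and the approximation theorem.

\medskip
\noindent
{\bf Conventions.} In Theorems~\ref{thm:criterion} and~\ref{thm:example} and
below, $k$ is a field of characteristic $p>0$. Schemes are separated and of
finite type over $k$, and forms are relative to $k$. The differential $d_r$ has
bidegree $(r,1-r)$. The class $c_1(\Lscr)\in H^1(X,\Omega^1_X)$ is the image of
$[\Lscr]\in H^1(X,\Oscr_X^\times)$ under $\dlog$. Its sign plays no role.

\section{Torsion line bundles and the HKR spectral sequence}

This section proves Theorem~\ref{thm:criterion}. Fix a smooth $k$-scheme $X$.
We model $\HH(R/k)$ by the cyclic bar construction, the simplicial commutative
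$k$-algebra $C(R)$ with $C_m(R)=R^{\otimes_k(m+1)}$. In degree one,
\eqref{eq:hkr} sends $a\otimes b$ to $a\,db$. As $\Spec R$ runs over the affine
opens of $X$, these algebras define a Zariski sheaf $\ShHH$ with derived global
sections $\HH(X/k)$. The HKR spectral sequence is that of the finite filtration
by truncations $\Fil^i=\tau^{\leq-i}\ShHH$. This filtration is multiplicative,
and $\gr^i\simeq\Omega^i_X[i]$ compatibly with products.

The first lemma is the Dennis trace for line bundles (cf.\ \cite[\S8.4]{loday}).

\begin{lemma}[The Chern character]\label{lem:ch}
There is a homomorphism $\ch\colon\Pic(X)\to H^0(\HH(X/k))^\times$ such that
$\ch(\Lscr)-1$ lifts to a class $u\in H^0(X,\Fil^1)$ with image $c_1(\Lscr)$ in
$H^0(X,\gr^1)=H^1(X,\Omega^1_X)$.
\end{lemma}

\begin{proof}
Let $BR^\times$ be the nerve of the abelian group $R^\times$. The formula
\[
\varphi(g_1,\dots,g_m)=(g_1\cdots g_m)^{-1}\otimes g_1\otimes\cdots\otimes g_m
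\]
defines a natural map of simplicial monoids from $BR^\times$ to the
multiplicative monoid of $C(R)$. Sheafify, take derived global sections, and
apply $\pi_0$. These operations preserve finite products, so we obtain a
multiplicative map $\ch$ from $H^1(X,\Oscr_X^\times)=\Pic(X)$ to
$H^0(\HH(X/k))$.

The map $\varphi-1$ sends the unique vertex of $BR^\times$ to $0$. It therefore
lands in the zero component of $C(R)$, which is the space underlying
$\tau^{\leq-1}\HH(R/k)$. This gives the lift $u$. Projecting to $\gr^1$, we get
a pointed map of sheaves of classifying spaces
$B\Oscr_X^\times\to B\Omega^1_X$. Such a map is determined by its effect on
$\pi_1$, which here is $g\mapsto[g^{-1}\otimes g-1\otimes1]=\dlog g$. Hence $u$
maps to $c_1(\Lscr)$.
\end{proof}

\begin{lemma}[{Cf.\ \cite[Theorem~A(i)]{mundinger}}]\label{lem:adams}
The differentials $d_r$ vanish for $2\leq r<p$.
\end{lemma}

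\begin{proof}
The algebra $C(R)$ is the tensor $R\otimes S^1$ in simplicial commutative
$k$-algebras. A pointed self-map of $S^1$ of degree $\ell$ thus induces a
natural $R$-algebra endomorphism $\psi^\ell$ of $\HH(R/k)$, the Adams operation
(see \cite[\S6.4]{raksit}). The class $da$ is the image of $a\otimes[S^1]$ under
the natural map $R\otimes_kH_1(S^1;k)\to\pi_1(R\otimes S^1)$, so
$\psi^\ell(da)=\ell\,da$. By multiplicativity, $\psi^\ell$ acts on $\Omega^i_X$
by $\ell^i$.

It follows that $\psi^\ell$ acts on the spectral sequence, by $\ell^i$ on
$E_r^{s,-i}$. As it commutes with $d_r$, we have $\ell^i(\ell^{r-1}-1)d_r=0$ on
$E_r^{s,-i}$. If $\ell$ is a primitive root modulo $p$, this scalar is nonzero
for $2\leq r<p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Lemma~\ref{lem:adams} gives $E_p=E_2$. Let $u$ be as in Lemma~\ref{lem:ch}. The
class $u^p\in H^0(X,\Fil^p)$ maps to $\pm c_1(\Lscr)^p$ in $H^0(X,\gr^p)$. Its
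image in the commutative $k$-algebra $H^0(\HH(X/k))$ is
\[
(\ch(\Lscr)-1)^p=\ch(\Lscr)^p-1=\ch(\Lscr^{\otimes p})-1=0.
\]
So $c_1(\Lscr)^p$ is a permanent cycle which vanishes in $E_\infty^{p,-p}$. The
differential $d_r$ arriving at this position has source a subquotient of
$H^{p-r}(X,\Omega_X^{p-r+1})$, which is zero for $r>p$. Since $d_r=0$ for $r<p$,
the class is hit by $d_p$.
\end{proof}

\section{A variety with a torsion line bundle}

In this section we construct $X$ and $\Lscr$, together with a cone over $X$ on
which the relevant cohomology vanishes. Put $n=2p$.

We use Bertini's theorem in the following form. Let $V\subset\PP^N_k$ be smooth
and locally closed of pure dimension $m\geq1$, and let $S$ be a finite set of
closed points of $\PP^N_k$ outside $V$. Then some hypersurface $H$ of positive
degree avoids $S$ and has $H\cap V$ smooth of pure dimension $m-1$ (possibly
empty). For infinite $k$ a general hyperplane will do
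\cite[Corollaire~6.11]{jouanolou}; for finite $k$ this follows from
\cite[Theorem~1.2]{poonen}.

\begin{construction}[The pair $(X,\Lscr)$]\label{cons:X}
Let $Q=(\Aff^{n+1}\smallsetminus0)\times(\Aff^{n+1}\smallsetminus0)\times\Gm$,
with coordinates $x_0,\dots,x_n$, $y_0,\dots,y_n$, and $t$. Consider
\[
q\colon Q\to\PP^N,\qquad(x,y,t)\mapsto\big[(x^I)_{|I|=p}:(ty^I)_{|I|=p}\big],
\]
where $x^I$ and $y^I$ run over the monomials of degree $p$. Let $J\subset\PP^N$
be the join of two Veronese varieties: it consists of the points $[v:w]$ with
$v$ and $w$ in the affine cone over the $p$-uple embedding of $\PP^n$. Let
$\partial J\cong\PP^n\sqcup\PP^n$ be the locus where $v=0$ or $w=0$. Then $q$
lands in $U=J\smallsetminus\partial J$.

For $\alpha=(a,b)$, let $U_\alpha\subset J$ be the open set where the
homogeneous coordinates corresponding to $x_a^p$ and $ty_b^p$ are nonzero. These
sets cover $U$, and $U_\alpha\cong\Aff^n\times\Aff^n\times\Gm$ with coordinates
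\begin{equation}\label{eq:coords}
x_i/x_a\quad(i\neq a),\qquad y_j/y_b\quad(j\neq b),\qquad
\tau_\alpha=t\,y_b^p/x_a^p.
\end{equation}
Adjoining $x_a$ and $y_b$ to this list identifies $q^{-1}(U_\alpha)$ with
$U_\alpha\times\Gm^2$. In particular, $U$ is smooth of dimension $2n+1$ and
$q\colon Q\to U$ is smooth of relative dimension $2$.

Apply Bertini's theorem $n+1$ times to cut $U$ by hypersurfaces
$H_0,\dots,H_n$, at each step avoiding a closed point on every irreducible
component of what remains of $\partial J$. Since $\dim\partial J=n$, the
projective scheme
\[
X=J\cap H_0\cap\dots\cap H_n
\]
misses $\partial J$. It is therefore smooth of pure dimension $n$, and it is
nonempty because $\dim J\geq n+1$.

Put $X_\alpha=X\cap U_\alpha$ and $s_\alpha=y_b/x_a$. The ratios
$s_\beta/s_\alpha$ are units on $X_\alpha\cap X_\beta$; let $\Lscr$ be the line
bundle defined by this cocycle. As
$(s_\beta/s_\alpha)^p=\tau_\beta/\tau_\alpha$ is a coboundary, we have
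$\Lscr^{\otimes p}\cong\Oscr_X$.
\end{construction}

\begin{construction}[The cone]\label{cons:W}
Let $F_i$ be obtained by substituting the $x^I$ and $ty^I$ into the equation of
$H_i$. (For a hyperplane, $F_i=f_i(x)-tg_i(y)$, as in the introduction.) Set
\[
A=k[x,y,t^{\pm1}]/(F_0,\dots,F_n),\qquad W=q^{-1}(X)=Q\cap\Spec A.
\]
The scheme $W$ is smooth of pure dimension $n+2$. Because $X$ misses
$\partial J$, no point of $\Spec A$ has exactly one of the vectors $x,y$ equal
to zero. Hence the complement of $W$ in $\Spec A$ is $Z=\{x=y=0\}\cong\Gm$.
\end{construction}

\begin{lemma}\label{lem:vanishing}
We have $H^0(W,\Oscr_W)=A$, and the $A$-module $H^0(W,\Omega^1_W)$ is generated
by the $dx_j$, the $dy_j$, and $dt$. Moreover, $H^j(W,\Omega^i_W)=0$ whenever
$j>0$ and $i+j<n$.
\end{lemma}

\begin{proof}
The scheme $\Spec A=W\cup Z$ has dimension $n+2$ and is cut out by $n+1$
equations in a smooth variety of dimension $2n+3$. It is thus Cohen--Macaulay of
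pure dimension $n+2$, and $Z$ has codimension $n+1$. Local cohomology vanishes
in degrees below the depth \cite[Theorem~3.8]{lc}, so $H^j_Z(\Spec A,\Oscr)=0$
for $j\leq n$. Equivalently,
\begin{equation}\label{eq:depth}
H^0(W,\Oscr_W)=A,\qquad H^j(W,\Oscr_W)=0\quad\text{for }0<j<n.
\end{equation}

As $W$ is smooth of codimension $n+1$ in $Q$, the forms $dF_0,\dots,dF_n$ are
independent at each point of $W$. For $0\leq e\leq n+1$, the quotient $\Escr_e$
of the trivial bundle $\Omega^1_Q|_W$ by the first $e$ of them is therefore a
vector bundle, and $\Escr_{n+1}=\Omega^1_W$. The kernel of
$\Escr_0\to\Omega^1_W$ is $\Oscr_W^{n+1}$, which has no $H^1$. This proves the
claim about $1$-forms.

Finally, we show by induction on $e+i$ that $H^j(W,\wedge^i\Escr_e)=0$ for $j>0$
and $i+j<n$. If $e=0$ or $i=0$, this is \eqref{eq:depth}. Otherwise, the
sequence $0\to\Oscr_W\to\Escr_{e-1}\to\Escr_e\to0$ induces an exact sequence
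\[
0\to\wedge^{i-1}\Escr_e\to\wedge^i\Escr_{e-1}\to\wedge^i\Escr_e\to0,
\]
and both $H^j(W,\wedge^i\Escr_{e-1})$ and $H^{j+1}(W,\wedge^{i-1}\Escr_e)$
vanish by induction.
\end{proof}

\section{Contraction with a vector field and failure of HKR}

It remains to show that $c_1(\Lscr)^p\neq0$ for the pair of
Construction~\ref{cons:X}.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
In characteristic $p$, the derivation $\xi=\sum_jy_j\,\partial/\partial y_j$
kills each $x^I$ and $ty^I$ with $|I|=p$. It therefore kills the $F_i$ and
defines a vector field on $W$. Let $\iota\colon\Omega^i_W\to\Omega^{i-1}_W$ be
contraction with $\xi$; this is an $\Oscr_W$-linear graded derivation with
$\iota^2=0$. Since $\xi$ kills the coordinates \eqref{eq:coords}, $\iota$ kills
all forms pulled back from open subsets of $X$.

We compute with \v{C}ech cochains $\check C^*$ for the affine cover
$W_\alpha=q^{-1}(X_\alpha)$ of $W$, writing the cup product as juxtaposition.
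The \v{C}ech differential $\delta$ commutes with $\iota$. Define
\[
\theta=(\dlog s_\alpha)_\alpha\in\check C^0(\Omega^1_W),\qquad
\gamma=\delta\theta\in\check C^1(\Omega^1_W).
\]
Then $\gamma$ is the pullback of the cocycle $\dlog(s_\beta/s_\alpha)$
representing $c_1(\Lscr)$, so $\iota\gamma=0$. On the other hand,
$\xi(s_\alpha)=s_\alpha$, so $\iota\theta=1$. For $1\leq m\leq p$, consider the
statement
\begin{equation}\tag{$S_m$}
\text{there is }\lambda\in\check C^{m-1}(\Omega^m_W)\text{ with }
\delta\lambda=\gamma^m\text{ and }\iota\lambda=0.
\end{equation}
Suppose that $c_1(\Lscr)^p=0$. Its representing cocycle is then a coboundary on
the affine cover $\{X_\alpha\}$, and pulling back a primitive proves $S_p$.

If $\lambda$ is as in $S_m$, then
$\eta=\theta\gamma^{m-1}-\lambda\in\check C^{m-1}(\Omega^m_W)$ satisfies
\begin{equation}\label{eq:eta}
\delta\eta=0,\qquad\iota\eta=\gamma^{m-1}.
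\end{equation}
For $2\leq m\leq p$, Lemma~\ref{lem:vanishing} gives $H^{m-1}(W,\Omega^m_W)=0$,
since $2m-1<2p=n$. We may thus write $\eta=\delta\mu$ with
$\mu\in\check C^{m-2}(\Omega^m_W)$. Then $\delta(\iota\mu)=\gamma^{m-1}$ and
$\iota(\iota\mu)=0$, which proves $S_{m-1}$.

By descending induction, $S_1$ holds. For $m=1$, \eqref{eq:eta} says that $\eta$
is a global $1$-form on $W$ with $\iota\eta=1$. By Lemma~\ref{lem:vanishing}, we
can write $\eta=\sum a_j\,dx_j+\sum b_j\,dy_j+c\,dt$ with coefficients in
$A=H^0(W,\Oscr_W)$. Hence
\[
1=\iota\eta=\sum_jb_jy_j\quad\text{in }A.
\]
Evaluating at the point $(x,y,t)=(0,0,1)$ of $\Spec A$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $(X,\Lscr)$ from Theorem~\ref{thm:example}. By
Theorem~\ref{thm:criterion}, the nonzero class $c_1(\Lscr)^p$ is in the image of
$d_p\colon H^0(X,\Omega^1_X)\to H^p(X,\Omega^p_X)$. Consequently
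$\dim_kH^0(\HH(X/k))<\sum_i\dim_kH^i(X,\Omega^i_X)$, which rules out a Hodge
decomposition.
\end{proof}

\begin{remark}[The source of the differential]
Give $x_i$, $y_j$, and $t$ the degrees $(1,0)$, $(0,1)$, and $(p,-p)$ in
$\ZZ^2$. The $F_i$ are homogeneous, and pullback embeds the global functions and
forms on $X$ into those of degree zero on $W$. The sum of the two degrees is
positive on $x_i$ and $y_j$ and zero on $t$. By Lemma~\ref{lem:vanishing}, the
degree zero parts of $H^0(W,\Oscr_W)$ and $H^0(W,\Omega^1_W)$ are therefore
spanned by $1$ and $dt/t$. Thus $X$ is geometrically connected, and
$H^0(X,\Omega^1_X)$ is spanned by the form $\omega$ given on $X_\alpha$ by
$\dlog\tau_\alpha$, whose pullback is $dt/t$. It follows that $d_p(\omega)$ is a
nonzero scalar multiple of $c_1(\Lscr)^p$.
\end{remark}

\end{document}
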